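# The Heston put boundary at zero variance: all maturities and all derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Jeon and Oh found the leading behaviour of the exercise boundary of the perpetual Heston put as the variance tends to zero. We determine this behaviour at every maturity, finite or infinite, with error rates and for derivatives of every order. At finite maturity the law depends on the velocity of the zero-variance exercise threshold. We prove that this velocity exists, is Hölder continuous and never vanishes. We also obtain the optimal regularity of the boundary at its endpoint. No Feller condition is imposed.

## 1. Introduction

Consider the Heston model
$$dS_t=(r-q)S_t\,dt+S_t\sqrt{Y_t}\,dW^1_t,\qquad dY_t=\kappa(\theta-Y_t)\,dt+\sigma\sqrt{Y_t}\,dW^2_t,$$
with correlation $|\rho|<1$, with $r,\kappa,\theta,\sigma>0$, and with $0\le q\le r$. Let $P(\tau,S,v)$ be the price of the American put with strike $K>0$, remaining maturity $\tau\in(0,\infty]$ and initial variance $v\ge0$. The exercise region is $\{S\le b(\tau,v)\}$. Put
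$$B(\tau)=b(\tau,0),\quad d(\tau,v)=\log\frac{B(\tau)}{b(\tau,v)},\quad a=\kappa\theta,\quad D=\frac{\sigma^2}2,\quad \nu=\frac aD,\quad \Lambda=\frac{\sigma}{\sqrt{1-\rho^2}}.$$

### Previous results

For $\tau=\infty$, Kim, Jeon and Oh [1, Theorem 1.1] found an asymptotic equivalent of $d$ as $v\downarrow0$ in each of the regimes $\nu>1$, $\nu=1$ and $\nu<1$. This is the case $\tau=\infty$, $n=0$ of Theorem 2 below, with $o(1)$ in place of the error rate. They left open an equivalent for $b_v$, the optimal Hölder regularity of the tangent for $\nu<1$, and the finite-maturity problem.

For $\tau<\infty$, the best results I know are those of Jeon, Kim and Oh [2, Theorem 1.3]. They proved that $B$ is locally Lipschitz, that $d/v\to\infty$ and that $b_v\to-\infty$. In the three regimes they bounded $d$ by $Cv^{1/2}$, $C(v\log(e/v))^{1/2}$ and $Cv^{\nu/(\nu+1)}$. They left open the exact equivalents, the differentiability of $B$, and the continuity of $P_S$ at the axis contact point.

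We settle these six questions.

### New results

**Theorem 1.** On each compact interval of positive maturities, $B$ is $C^{1,\alpha}$ for some $\alpha>0$, and $B'<0$. Moreover, $P_S\to-1$ and $P_\tau\to0$ as one approaches any point $(\tau,B(\tau),0)$ from $\{v>0\}$.

With the convention $B'(\infty)=0$, define
$$c=c(\tau)=\frac{2\big(r-q+B'(\tau)/B(\tau)\big)-\rho\nu\sigma}{\sigma\sqrt{1-\rho^2}},\qquad E=e^{-\pi c},\qquad C_c=1+e^{\pi c},$$
$$J=\int_0^\pi e^{c\vartheta}\sin^{\nu-2}\vartheta\,d\vartheta\quad(\nu>1),\qquad k_c=\lim_{\epsilon\downarrow0}\Big\{\frac1{1+E}\int_\epsilon^{\pi-\epsilon}\frac{e^{-c\vartheta}}{\sin\vartheta}\,d\vartheta+\log\epsilon\Big\}.$$
For $\nu<1$, let $\beta\in(\nu,1)$ be the solution of $\sin\pi(\beta-\nu)=E\sin\pi\beta$. Write $\lambda=\log(1/v)$.

**Theorem 2.** For every $\tau\in(0,\infty]$ and every integer $n\ge0$,
$$\partial_v^n d(\tau,v)=d_*^{(n)}(v)\,\big(1+O(\mathcal E(v))\big)\qquad(v\downarrow0),$$
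where $d_*$ and $\mathcal E$ are as follows.

| Regime | $d_*(v)$ | $\mathcal E(v)$ |
|---|---|---|
| $\nu>1$ | $\Lambda^{-1}v\,\big((\nu-1)\lambda/J\big)^{1/(\nu-1)}$ | $\lambda^{-\min\{1,\,1/(\nu-1)\}+\epsilon}$ |
| $\nu=1$ | $\Lambda^{-1}v\exp\big(\sqrt{2\lambda/C_c}+1-k_c-1/C_c\big)$ | $\lambda^{-1/2+\epsilon}$ |
| $\nu<1$ | $A\,v^{\nu/\beta}$ | $v^{\epsilon_0}$ |

Here $\epsilon>0$ is arbitrary. The constants $A,\epsilon_0\in(0,\infty)$ depend only on $\tau$ and the model.

**Corollary 3.** Fix $\tau\in(0,\infty]$. Let $\gamma$ be the local inverse of $d(\tau,\cdot)$, extended by zero to negative arguments.

1. For $n\ge1$, $\partial_v^nb\sim-B\,d_*^{(n)}$. In particular, $b(\tau,\cdot)$ is strictly convex near zero.
2. Let $\nu<1$, and write $\beta/\nu=j+\alpha_*$ with $j\in\mathbb N$ and $0<\alpha_*\le1$. Near zero, $\gamma$ belongs to $C^{j,\alpha_*}$ and to no Hölder class of higher order.
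3. The modulus of continuity of $\gamma'$ at scale $s$ is comparable to $(\log\frac1s)^{-1/(\nu-1)}$ if $\nu>1$, and to $\exp\big(-\sqrt{(2/C_c)\log(1/s)}\big)$ if $\nu=1$.
4. For $\tau<\infty$, the ratio $d(\tau,v)/d(\infty,v)$ tends to infinity if $\nu\le1$, and to a finite limit greater than one if $\nu>1$.

Thus the perpetual law fails at every finite maturity. We do not give $A$ in closed form, and we do not claim that the error rates or the exponent in Theorem 1 are optimal.

### Method and credit

There are two main new estimates: scale-invariant bounds for all derivatives of the boundary (Section 4), and a boundary Harnack inequality at the degenerate contact point (Section 5). Together they reduce the problem to a differential equation when $\nu\ge1$, and to a convolution equation when $\nu<1$.

The profile $\Psi$ of Section 4, the adjoint kernel of Section 6 and the use of a Mellin transform come from [1]. Using the solution minus a quadratic as a barrier is a device of Caffarelli [3]. Deducing $C^{1,\alpha}$ regularity from quotients of derivatives is classical for obstacle problems; see also [3]. Exponents depending on the speed of a free boundary occur in the critical nonlocal problems of Figalli, Ros-Oton and Serra [4]. We do not use the asymptotic theorem of [1].

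## 2. Preliminaries

Write $\zeta=(\tau,x)$, $z=(\zeta,y)$ and
$$u(z)=P(\tau,e^x,y)-K+e^x,\qquad x_0(\tau)=\log B(\tau),\qquad f(x)=rK-qe^x,$$
$$\mathcal L=\tfrac y2\partial_{xx}+\rho\sigma y\,\partial_{xy}+Dy\,\partial_{yy}+(r-q-\tfrac y2)\partial_x+(a-\kappa y)\partial_y-r-\partial_\tau .$$
For the perpetual put, $\tau\in\mathbb R$ is a dummy variable on which nothing depends. Let $\Omega=\{u>0,\ y>0\}$ and $\Gamma=\partial\Omega\cap\{y>0\}$. We call the curve $\{(\tau,x_0(\tau),0)\}$ the *edge*.

We use the following facts. For the perpetual put, see [1, Theorem 1.2, Lemmas 2.1, 2.2 and 3.8, and the proof of Proposition 3.6]. For finite maturity, see [2, Theorems 1.1 and 1.3, Proposition 2.1 and the inequality after it].

* **(F1)** The function $u\ge0$ is continuous, nondecreasing in each variable and convex in $x$. For $y>0$ we have $u\le u_x\le e^x$. The derivative $u_\tau$ is bounded for $y\le1$ and $\tau$ in a compact interval.
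* **(F2)** We have $0<B<K$. The function $b$ is continuous up to $v=0$, and is smooth with $b_v<0$ for $v>0$. In $\{y>0\}$, $u$ is $C^1$, is smooth up to $\Gamma$ from $\Omega$, and satisfies $\mathcal Lu=f\mathbf 1_\Omega$ almost everywhere.
* **(F3)** For each $\tau$, $d(\tau,v)/v\to\infty$ as $v\downarrow0$. Locally uniformly in $\tau$, $u(\tau,x_0(\tau),y)\ge y/C$ for small $y$.

We work in a small neighbourhood of a compact piece of the edge. There $f$ has a positive lower bound and $f'\le0$. The symbol $\partial$ denotes derivatives in $\zeta$; these commute with $\mathcal L$. The symbol $\nabla$ denotes all derivatives. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on orders of differentiation and on fixed auxiliary parameters, and so may smallness thresholds.

Near height $y_1$, rescaling all three variables by $y_1$ makes $y_1\mathcal L$ uniformly parabolic. At that scale we use the standard Harnack, $L^p$ and Schauder estimates [5].

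**Lemma 2.1.** The function $u$ is Lipschitz up to $y=0$.

*Proof.* We adapt [1, Lemma 4.7]. The function $U=P(\tau,e^x,y)$ is $K$-Lipschitz in $x$, because the payoff is. Start $(\log S,Y)$ at $(x,0)$ and put $t=4y/a$. By the proof of [1, Proposition 2.4], for small $y$ we have $\mathbb E|\log S_t-x|\le Ct$ and $\mathbb P(Y_t\ge y)\ge1/C$. Dynamic programming and (F1) give
$$e^{-rt}\,\mathbb E\,U(\tau,\log S_t,Y_t)\le U(\tau+t,x,0)\le U(\tau,x,0)+Ct.$$
Hence $\mathbb E[U(\tau,x,Y_t)-U(\tau,x,0)]\le Ct$. Monotonicity gives $0\le u(\zeta,y)-u(\zeta,0)\le Cy$.

So $u$ oscillates by at most $Cy$ on the ball of radius $y/2$ about $z$. Since $|\mathcal Lu|\le C$, the interior estimate for $u-u(z)$ gives $|u_y(z)|\le C$. ∎

Let $\mathcal C(\zeta_1,s,s')=\{|\zeta-\zeta_1|<s,\ 0<y<s'\}$. The next lemma needs no condition on the bottom of this cylinder.

**Lemma 2.2.** Let $\mathcal C$ be such a cylinder, and let $\partial_{\mathbf e}=\mathbf e\cdot\partial$ with $\mathbf e\in\mathbb R^2$. Let $\phi$ be Lipschitz on $\overline{\mathcal C}$ and $C^2$ in $\mathcal C\cap\Omega$. Assume that

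* $\mathcal L\phi\ge\partial_{\mathbf e}f$ in $\mathcal C\cap\Omega$, and $\phi\le0$ in $\mathcal C\setminus\Omega$;
* $\liminf_{z'\to z,\ y'>0}\partial_{\mathbf e}u(z')\ge\phi(z)$ at every point $z$ of the closed top and side of $\mathcal C$.

Then $\partial_{\mathbf e}u\ge\phi$ in $\mathcal C$.

*Proof.* Let $w_s=(u(\zeta+s\mathbf e,y)-u(\zeta,y))/s$ with $s\downarrow0$. This function is Lipschitz, and it is nonnegative off $\Omega$. Since $\mathcal Lu\le f$ almost everywhere, $\mathcal Lw_s\le\partial_{\mathbf e}f+o(1)$ in $\Omega$. By compactness, $w_s\ge\phi-o(1)$ on the top and side.

Fix $p\in((1-\nu)^+,1)$. For small $y$ we have $1-y^p\ge\frac12$ and $\mathcal L(1-y^p)\le-1$. Given $\epsilon>0$, put $\psi=w_s-\phi+\epsilon(1-y^p)$. For small $s$, $\psi$ is positive on the top, on the side and off $\Omega$. It is a strict supersolution in $\mathcal C\cap\Omega$, so the maximum principle for strong solutions excludes a negative minimum there. It has no minimum on the bottom, because $w_s-\phi$ is Lipschitz and $p<1$. Thus $\psi\ge0$. Let $s\to0$ and then $\epsilon\to0$. ∎

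Apply the lemma in a fixed cylinder, with $\mathbf e=(-1/M,1)$ and $\phi=u-\epsilon|z-z_1|^2$, where $z_1$ lies in the cylinder of half the size. For small $\epsilon$ we have $\mathcal L\phi\ge0\ge f'$ in $\Omega$. For large $M\ge1$ the boundary condition holds, since $\partial_{\mathbf e}u\ge u-C/M$. Evaluating at $z_1$ gives, near the edge,
$$0\le u_\tau\le Mu_x. \tag{2.1}$$
In particular $x_0$ is $M$-Lipschitz. By (2.1),
$$u(\tau,x+s,y)-u(\tau,x,y)\le u(\tau-s,x+(1+M)s,y)-u(\tau-s,x,y).$$
Convexity in $x$ now gives an estimate backward in time:
$$u_x(\tau,x,y)\le(1+M)\,u_x(\tau-s,x+(1+M)s,y)\qquad(s>0\text{ small}). \tag{2.2}$$

We shall often use the following barrier. For a fixed large $N\ge1+\sigma/D$, direct computation gives
$$\Pi_{\zeta_1,s}:=\frac{|\zeta-\zeta_1|^2}{s^2}-\frac{Ny}s,\qquad \mathcal L\Pi_{\zeta_1,s}\le-\frac1s\quad\text{in }\mathcal C(\zeta_1,s,s). \tag{2.3}$$

Finally, *interpolation* refers to the following consequences of the Landau–Kolmogorov inequalities on unit intervals. Let $0<\mathfrak s\le1$ vary by a bounded factor on unit intervals of a half-line, and let $\varphi=O(\mathfrak s)$.

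* If $\varphi''$ is bounded, then $\varphi'=O(\mathfrak s^{1/2})$.
* If every derivative of $\varphi$ is bounded, then $\varphi^{(n)}=O(\mathfrak s^{1-\epsilon})$ for all $n$ and all $\epsilon>0$.

## 3. The size of $u_x$

Fix an edge point $\zeta_0=(\tau_0,x_0(\tau_0))$. Put
$$Q_\delta=\mathcal C(\zeta_0,\delta,\delta),\qquad \omega(\delta)=\sup_{Q_\delta}u_x .$$
If $u(\zeta,y)=0$ at a point of $Q_\delta$, then (2.1) gives $d(\tau_0,y)\le(1+M)\delta$. By (F3),
$$h_+(\delta):=\sup\{y:(\zeta,y)\in Q_\delta\setminus\Omega\}=o(\delta). \tag{3.1}$$

**Lemma 3.1.** Let $0<\epsilon\le1$ and $(1-\nu)^+<p<1$. For small $\delta\le\delta'$:

(a) $u_x\asymp\omega(\delta)$ on $\overline{Q_{4\delta}}\cap\{y\ge\epsilon\delta\}$;

(b) $\omega(\delta')\lesssim(\delta'/\delta)^p\,\omega(\delta)$. In particular, $\omega(\delta)\gtrsim\delta^p$.

The constants and thresholds depend on $\zeta_0$ only through the rate in (3.1).

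*Proof.* (a) We have $u_x-u\ge0$, and $\mathcal L(u_x-u)=-rK$ in $\Omega$. Suppose the ball of radius $y_1/2$ about $z_1$ lies in $\Omega$. Comparison with a small multiple of $(y_1^2/4-|z-z_1|^2)/y_1$ then gives $u_x(z_1)\gtrsim y_1$.

Let $z,z'\in\overline{Q_{4\delta}}\cap\{y\ge\epsilon\delta\}$. Apply (2.2) at $z$ with $s=9\delta$. Then apply the interior Harnack inequality, as (3.1) permits. This gives
$$u_x(z)\le C_\epsilon(u_x(z')+\delta)\le C'_\epsilon u_x(z').$$
So it suffices to prove $\omega(\delta)\lesssim\omega_0(\delta)$, where $\omega_0(\delta)=u_x(\zeta_0,\delta)$. We already know that $\omega_0(\delta)\gtrsim\delta$ and $\omega_0(3\delta)\le C_1\omega_0(\delta)$.

Let $|\zeta_1-\zeta_0|<\delta$. Lemma 2.2 with $\mathbf e=(0,-1)$ gives
$$u_x\le C_\epsilon\omega_0(\delta)+(\omega(3\delta)+C\delta)(\Pi_{\zeta_1,\delta}+N\epsilon)\quad\text{in }\mathcal C(\zeta_1,\delta,\epsilon\delta).$$
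Evaluating at $\zeta=\zeta_1$, we obtain
$$\frac{\omega}{\omega_0}(\delta)\le C_\epsilon+N\epsilon C_1\,\frac{\omega}{\omega_0}(3\delta).$$
Use this with $N\epsilon C_1=\frac12$ and iterate down from a fixed scale. The ratio stays bounded.

(b) Fix $p'\in((1-\nu)^+,p)$ and let
$$\phi=(y/\delta)^{p'}-|\zeta-\zeta_0|^2/\delta^2-(h_+(\delta)/\delta)^{p'}.$$
In $\mathcal C(\zeta_0,\delta,\epsilon\delta)$ we have $\delta\mathcal L\phi\ge\epsilon^{p'-1}/C-C$, which is nonnegative for a small fixed $\epsilon$. Also $\phi\le0$ on the side and off $\Omega$, and $\phi\le1$ on the top. By (a) and Lemma 2.2, $u_x\ge\omega(\delta)\phi/C$.

Hence, for each fixed $\mu\le\epsilon$,
$$\omega(\mu\delta)\ge(\mu^{p'}-o(1))\,\omega(\delta)/C.$$
For a sufficiently small fixed $\mu$, the right side is eventually at least $\mu^p\omega(\delta)$. Iteration proves (b). ∎

## 4. Bounds for all derivatives of the boundary

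In this section $\delta=\delta(\zeta)=x_0(\tau_0)-x>0$. A *sector* is a set $\{|\tau-\tau_0|\le\mu\delta\}$ with $\mu<1/(2M)$. Every estimate is asserted in every sector, for small $\delta$. We may therefore use an estimate already proved on a disc of radius $\epsilon\delta$ about any point of a given sector, by passing to a larger sector.

In a sector we have $x_0(\tau)-x\ge\delta/2$, and $\Gamma$ is a smooth graph $y=h(\zeta)$ with $h=o(\delta)$. By Lemma 2.1, $u(\tau,x_0(\tau),y)\le Cy$. So convexity and (2.1) give
$$|\partial u|\lesssim y/\delta. \tag{4.1}$$
Differentiating $\nabla u(\zeta,h(\zeta))=0$ and using the equation gives, on $\Gamma$,
$$\partial u_y=-u_{yy}\,\partial h,\qquad h\,\big(\tfrac12h_x^2-\rho\sigma h_x+D\big)\,u_{yy}=f. \tag{4.2}$$
All derivatives on $\Gamma$ are taken from $\Omega$.

**Lemma 4.1.** We have $|\partial h|\lesssim h/\delta$ and $|\partial^nh|\lesssim h^{1-n}$ for all $n\ge1$. On $\Gamma$, $u_{yy}\asymp1/h$.

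*Proof.* Fix $\zeta_1$ in a sector. Put $h_1=h(\zeta_1)$ and $\eta=h_1/\delta$, so that $\eta\to0$ as $\delta\to0$. Define
$$U(\zeta,y)=\frac{u(\zeta_1+h_1\zeta,h_1y)}{h_1},\qquad H(\zeta)=\frac{h(\zeta_1+h_1\zeta)}{h_1}.$$
Let $\mathcal L'$ be the rescaled form of $h_1\mathcal L$. In a fixed neighbourhood of $(\zeta,y)=(0,1)$, the function $U$ is uniformly Lipschitz and $|\partial U|\lesssim\eta$. On each time slice the equation gives
$$|\tfrac12U_{xx}+\rho\sigma U_{xy}+DU_{yy}|\le C.$$
This has three consequences. The slices are bounded in $C^{1,1/2}$. In $\{U>0\}$ we have $|\mathcal L'U_y|\le C$. Finally, the elliptic Harnack inequality with right-hand side shows that $U$ grows at most quadratically from its zeros, so the gradient estimate gives
$$0\le U_y\le C\,(y-H(\zeta))^+. \tag{4.3}$$

*Step 1: the slope.* As $\delta\to0$, subsequences of $(U,U_y)$ converge uniformly to pairs $(U_0(y),U_0'(y))$. Here $U_0\ge0$ is nondecreasing and $U_0(1)=0$. Where $U_0>0$, it solves $DyU_0''+aU_0'=f_0$, with $f_0=f(x_0(\tau_0))$. Thus either $U_0=0$, or
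$$U_0'=\frac{f_0}a\big(1-(y_*/y)^\nu\big)^+\quad\text{for some }y_*\ge1.$$
In both cases $U_0$ is convex, so $U_0\le(y-1)^+U_0'$. Consequently $\epsilon_1U_y-U\ge-o(1)$ in the ball of radius $\epsilon_1$ about $(0,1)$.

Let $z_2\in\{U>0\}$ lie within distance $\epsilon_1/2$ of $(0,1)$. For either component of $\partial U$, put
$$\psi=\epsilon_1U_y-U\pm\epsilon_2\eta^{-1}\partial U+\epsilon_1|z-z_2|^2 .$$
In $\{U>0\}$ we have $|\mathcal L'\partial U|\lesssim h_1\le\eta$. So $\mathcal L'\psi<0$ there if $\epsilon_1,\epsilon_2$ are small. On the free boundary $\psi\ge0$. On the sphere $|z-z_2|=\epsilon_1/2$ we have $\psi\ge\epsilon_1^3/4-C\epsilon_2-o(1)$, which is positive for small $\epsilon_2$. Hence $\psi(z_2)\ge0$, that is,
$$|\partial U|\le C\eta\,U_y\quad\text{near }(0,1). \tag{4.4}$$
It follows that $|\partial H|\le C\eta$ for $|\zeta|\le\epsilon_1/4$. This proves the first assertion, and (4.2) gives the last.

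*Step 2: higher derivatives.* Since $\partial H$ is small, (4.2) can be solved in the form
$$\partial H=\Xi\big(-H\,\partial U_y/f\big), \tag{4.5}$$
where $\Xi$ is a fixed smooth map near $0\in\mathbb R^2$ with $\Xi(0)=0$.

Fix $k\ge2$. For $\zeta'=(\tau',x')$, call $(\zeta',s)$ *good* if the function
$$H_{\zeta',s}(\tau,x)=s^{-1}\big[H(\tau'+s^2\tau,x'+sx)-H(\zeta')\big]$$
has parabolic Hölder norm of order $k+\frac12$ at most one on $(-1,1)^2$. Since $H$ is smooth and $|\partial H|\le C\eta$, all pairs with sufficiently small $s$ are good. At this stage the threshold for $s$ may depend on $\zeta_1$.

Let $(\zeta',s)$ be good, with $s$ below a fixed small $s_0$. Rescale $s^{-1}\partial U$ parabolically by $s$ about $(\zeta',H(\zeta'))$. The result is $O(\eta)$ by (4.3) and (4.4), and it vanishes on the graph of $H_{\zeta',s}$. It solves a uniformly parabolic equation whose source is $O(\eta)$ with all its derivatives. The boundary Schauder estimate bounds its norm of order $k+\frac12$ by $C_k\eta$ on a half-size cylinder. By (4.5), both first derivatives of $H_{\zeta',s}$ have norm of order $k-\frac12$ at most $C_k\eta$ on $(-\frac12,\frac12)^2$.

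Now suppose that $(\zeta',s)$ is good for all $\zeta'$ within distance $4s$ of $\zeta''$. A covering by boundedly many half-size rectangles bounds the norm of $H_{\zeta'',2s}$ by $C_k'\eta$. So $(\zeta'',2s)$ is good once $\eta$ is small.

Start from $s=2^{-m}s_0$ with $m$ large, and double repeatedly. The total loss of domain is at most $4s_0$. Hence $(0,s_0)$ is good. Since $k$ is arbitrary, $|\partial^nH(0)|\le C_n$ for every $n$. ∎

By Lemma 4.1, $\Omega$ is uniformly smooth at scale $y$. Suppose that $\mathcal Lw=F$ in $\Omega$ and $w(\zeta,h(\zeta))=\varphi(\zeta)$. For $h\le y\le\delta$, the Schauder estimates give
$$y^j|\nabla^jw(z)|\lesssim\sup|w|+\sum_{i\le2j+3}\big(y^{i+1}\sup|\nabla^iF|+y^i\sup|\partial^i\varphi|\big). \tag{4.6}$$
The suprema are over the parts of $\Omega$ and $\Gamma$ within distance $y/4$ of $z$. Taking $w=u$ shows that $|\nabla^ju|\lesssim h^{1-j}$ on $\Gamma$.

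Define
$$g(\eta)=\eta+\eta^\nu\int_\eta^1s^{-\nu}ds,\qquad \Psi(h,y)=y\,g(h/y)=h+h^\nu\int_h^ys^{-\nu}ds\quad(y\ge h).$$
Then $0\le\eta g'\le\nu g$. As a function of $y$, $\Psi$ is increasing and $\Psi/y$ is nonincreasing. Also
$$(\mathcal L+r)\Psi=-\kappa y\Psi_y\in[-\kappa\Psi,0].$$

**Proposition 4.2.** In every sector:

(a) $\omega(\delta)\asymp g(h/\delta)$;

(b) for all $k\ge1$, $j\ge0$ and $h\le y\le\delta$,
$$y^j|\nabla^j\partial^ku|\lesssim\delta^{-k}\,\Psi(h,y),\qquad h^j|\partial^{j+k}h|\lesssim h\,\delta^{-k}.$$

*Proof.* Fix $\zeta_1$ in a sector. By Lemma 4.1 there is a closed disc $\mathcal D$ about $\zeta_1$, of radius $s\asymp\delta$ and contained in a larger sector, on which $h_1\le h\le2h_1$, where $h_1=\min_{\mathcal D}h$. Write $\Psi(y)=\Psi(h_1,y)$. Over $\mathcal D$ this is comparable to $\Psi(h,y)$.

(a) In $\Omega\cap\mathcal C(\zeta_1,s,s)$, consider $\Pi_{\zeta_1,s}+(N+1)\Psi(y)/\Psi(s)$. This function is nonnegative, and it is at least one on the top and side. Its image under $\mathcal L$ is at most $-1/s$. Since $\omega(\delta)\gtrsim\delta$, the maximum principle gives
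$$u_x(\zeta_1,y)\lesssim\omega(\delta)\,\Psi(y)/\Psi(\delta). \tag{4.7}$$

In $\mathcal D\times(2h_1,s/(2N))$, the function
$$\phi=\frac{\Psi(y)-\Psi(2h_1)}{2\Psi(s)}-\Pi_{\zeta_1,s}-\frac{2Nh_1}s$$
satisfies $\mathcal L\phi\ge0$. It is nonpositive on the bottom and side, and at most one on the top. By Lemma 3.1(a), $u_x\ge\omega(\delta)\phi/C$. Evaluating at $(\zeta_1,3h_1)$ and using (4.1) gives $\omega(\delta)h_1/\Psi(\delta)\lesssim h_1/\delta$. Thus $\omega(\delta)\lesssim g(h/\delta)$.

For the converse, (4.6) and (4.7) give $|u_{xy}|\lesssim\omega(\delta)/\Psi(\delta)$ on $\Gamma$. The source term is absorbed because $\Psi(\delta)\le\delta\lesssim\omega(\delta)$. By (4.2), the function $\eta(\delta)=h(\tau_0,x_0(\tau_0)-\delta)/\delta$ therefore satisfies
$$\delta\eta'\le\eta\,\big(C\omega(\delta)/g(\eta)-1\big).$$
Suppose that $g(\eta(\delta_1))>C\omega(\delta_1)$ for some small $\delta_1$. Then $\eta'<0$ at every $\delta\le\delta_1$ with $\eta(\delta)\ge\eta(\delta_1)$. So $\eta\ge\eta(\delta_1)$ on $(0,\delta_1]$, contradicting $\eta\to0$. This proves (a) for $\tau=\tau_0$. The bound $|\partial\log h|\lesssim1/\delta$ extends it to sectors.

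(b) First note that
$$\Psi(y)/y\ge\Psi(\delta)/\delta\asymp\omega(\delta)\gtrsim\delta. \tag{4.8}$$
For $y\asymp\delta$, the first estimate follows from (a), (2.1) and interior estimates for $\partial u$. For the rest we use induction on $k$. Assume (b) for all lower orders, and put $w=\partial^ku$.

*Step 1: boundary values.* We claim that the trace $\varphi$ of $w$ on $\Gamma$ satisfies
$$h^j|\partial^j\varphi|\lesssim h\delta^{-k}\qquad(j\ge0). \tag{4.9}$$
For $k=1$ the trace is zero. For $k\ge2$, differentiate $\partial u(\zeta,h(\zeta))=0$ a further $k-1$ times. This writes $\varphi$ as a linear combination of terms
$$(\partial_y^l\partial^iu)\,\partial^{i_1}h\cdots\partial^{i_l}h,\qquad l,i,i_1,\dots,i_l\ge1,\quad i+i_1+\dots+i_l=k.$$
By induction each term is $O(h^{1-l}\delta^{-i}\cdot h^l\delta^{i-k})=O(h\delta^{-k})$. Each further derivative costs at most a factor $C/h$. This proves (4.9).

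*Step 2: $|w|\lesssim\delta^{-k}\Psi$.* For $k=1$ this follows from (4.7), (a) and (2.1). For $k\ge2$, let
$$T=\max\big\{(s-|\zeta-\zeta_1|)\,|w|/\Psi(y):\ \zeta\in\mathcal D,\ h(\zeta)\le y\le\delta\big\}.$$
It suffices to prove $T\lesssim\delta^{1-k}$. Let the maximum be attained at $(\zeta_2,y_2)$. Put $s_2=(s-|\zeta_2-\zeta_1|)/2$ and $\epsilon=1/(4N)$. By induction,
$$|w|\lesssim\delta^{1-k}\Psi(y)/y. \tag{4.10}$$
This settles the case $y_2\ge\epsilon s_2$.

Otherwise we work in $\Omega\cap\mathcal C(\zeta_2,s_2,\epsilon s_2)$. There $\phi=\Pi_{\zeta_2,s_2}+\frac14$ is nonnegative, and
$$\mathcal L(\Psi\phi)=\phi\,(\mathcal L+r)\Psi+\Psi\mathcal L\phi+y\Psi_y\,(\rho\sigma\phi_x+2D\phi_y)\le0,$$
because $N\ge\sigma/D$. Consider
$$\psi=s_2^{-1}\Psi\,(C_1\delta^{1-k}+T\phi)-C_2y.$$
Choose $C_2$ so that $\mathcal L\psi\le-|\partial^kf|$. By (4.8), a large $C_1$ absorbs the term $C_2y$. For large $C_1$, independent of $T$, we then have $\psi\ge|w|$

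* on $\Gamma$, by (4.9);
* on the top, by (4.10);
* on the side, where $\phi\ge1$ and $|w|\le T\Psi/s_2$.

Hence $|w|\le\psi$ throughout. At $(\zeta_2,y_2)$ we have $\phi\le\frac14$, so $T\le2C_1\delta^{1-k}+T/2$. This completes Step 2.

*Step 3.* Steps 1 and 2, with (4.6) and (4.8), give the first estimate in (b) for every $j$.

Now differentiate $u_y(\zeta,h(\zeta))=0$ exactly $k$ times. This writes $u_{yy}\partial^kh$ as a linear combination of terms
$$(\partial_y^{1+l}\partial^iu)\,\partial^{i_1}h\cdots\partial^{i_l}h,\qquad l,i\ge0,\quad 1\le i_1,\dots,i_l<k,\quad i+i_1+\dots+i_l=k.$$
Each term is $O(\delta^{-k})$, and each further derivative costs at most $C/h$. Since $u_{yy}\asymp1/h$ and $|\nabla^ju_{yy}|\lesssim h^{-1-j}$, the second estimate follows. ∎

## 5. Proof of Theorem 1

By Proposition 4.2(a), $\omega(\delta)\to0$ at each edge point. With (2.1), this gives the stated limits of $P_S$ and $P_\tau$.

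By compactness, $u_x\to0$ uniformly along compact pieces of the edge. For each fixed $R$, (F3) then gives
$$u(\tau,x_0(\tau)-Ry,y)\ge y/C-o(y)>0,$$
locally uniformly in $\tau$. So $d(\tau,v)/v\to\infty$ locally uniformly. Hence (3.1), and with it Lemma 3.1, is locally uniform in $\tau_0$.

**Lemma 5.1.** There is $\epsilon>0$ such that the following holds for small $\delta$. Let $\mu>0$, and let $w=\partial_{\mathbf e}u$ be nonnegative in $Q_{4\delta}$. Suppose that
$$w\ge2\mu\,\omega(4\delta)\ \text{ on }\overline{Q_{2\delta}}\cap\{y\ge\epsilon\delta\},\qquad |\partial_{\mathbf e}f-\mu f'|\le\mu\,\omega(4\delta)/\delta\ \text{ in }Q_{4\delta}.$$
Then $w\ge\mu u_x$ in $Q_\delta$.

*Proof.* Only points with $y<\epsilon\delta$ need attention. For $|\zeta_1-\zeta_0|<\delta$, put
$$\phi=N_1u/\delta-2|\zeta-\zeta_1|^2/\delta^2\quad\text{on }\mathcal C(\zeta_1,\delta,\epsilon\delta).$$
Fix $N_1$, independently of $\epsilon$, so that $\mathcal L\phi\ge1/\delta$ in $\Omega$. In this cylinder $u\le C\epsilon\delta+C\delta\omega(4\delta)$. Thus $N_1u/\delta\le1$ if $\epsilon$ and $\delta$ are small.

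Then $\phi\le-1$ on the side, $\phi\le1$ on the top, and $\phi\le0$ off $\Omega$. Lemma 2.2 gives $w-\mu u_x\ge\mu\omega(4\delta)\phi$. The right side is nonnegative at $\zeta=\zeta_1$. ∎

Let $m_-(\delta)$ and $m_+(\delta)$ be the infimum and supremum of $u_\tau/u_x$ on $Q_\delta\cap\Omega$. They lie in $[0,M]$. Write $\operatorname{osc}(\delta)=m_+(\delta)-m_-(\delta)$.

The functions $u_\tau-m_-(4\delta)u_x$ and $m_+(4\delta)u_x-u_\tau$ are nonnegative in $Q_{4\delta}$, and their sum is $\operatorname{osc}(4\delta)u_x$. By Lemma 3.1, one of them, $w$, is at least $\operatorname{osc}(4\delta)\omega(4\delta)/C$ at the point $(\tau_0-3\delta,x_0(\tau_0),\delta)$. The interior Harnack inequality gives a fixed $\mu_0\in(0,1)$ with
$$w\ge3\mu_0\operatorname{osc}(4\delta)\,\omega(4\delta)-C\delta\quad\text{on }\overline{Q_{2\delta}}\cap\{y\ge\epsilon\delta\}.$$
If $\operatorname{osc}(4\delta)\ge C'\delta/\omega(4\delta)$ with $C'$ large, Lemma 5.1 applies with $\mu=\mu_0\operatorname{osc}(4\delta)$. Otherwise we use $\omega(\delta)\gtrsim\delta^p$. In both cases,
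$$\operatorname{osc}(\delta)\le\max\{(1-\mu_0)\operatorname{osc}(4\delta),\ C\delta^{1-p}\}.$$
Hence $\operatorname{osc}(\delta)\lesssim\delta^\alpha$ for some $\alpha>0$, locally uniformly in $\tau_0$.

In $\overline{Q_\delta}$, the function $u$ is nonincreasing in the direction $(1,-m_+,0)$ and nondecreasing in the direction $(1,-m_-,0)$. So every difference quotient of $x_0$ between two times within $\delta/C$ of $\tau_0$ lies in $[-m_+(\delta),-m_-(\delta)]$. Therefore $x_0\in C^{1,\alpha}$, and
$$|u_\tau+x_0'(\tau_0)u_x|\lesssim\delta^\alpha\omega(\delta)\quad\text{in }Q_\delta. \tag{5.1}$$

At finite maturity, $u_\tau>0$ in $\Omega$ by [2, Theorem 1.1(ii)]. Fix $\delta$ so small that $|f'|\le\omega(4\delta)/\delta$. Lemma 5.1 then applies to $w=u_\tau$ with some $\mu>0$. Hence $x_0'(\tau_0)\le-\mu<0$. ∎

## 6. An integral equation at each maturity

Fix $\tau=\tau_0$. For the perpetual put, (5.1) holds trivially. Fix $p\in((1-\nu)^+,1)$, and decrease $\alpha$ so that $\alpha+p<1$. Put
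$$\varsigma=\frac{\rho}{\sqrt{1-\rho^2}},\qquad t=\Lambda(x_0(\tau_0)-x),\qquad \xi=-t-\varsigma y,\qquad Z=y-\frac a{f_0}u .$$
From now on the boundary is written $y=h(t)=t\,\eta(t)$ for $0<t\le R$, with $R$ small. Thus $v=h(t)$ corresponds to $d=t/\Lambda$. Proposition 4.2 and Lemma 3.1(b) give
$$g(\eta(t))\asymp\omega(t),\qquad |(t\partial_t)^n\eta|\lesssim\eta\quad(n\ge0). \tag{6.1}$$

By (5.1), we may replace $-u_\tau$ in the equation by $x_0'(\tau_0)u_x$, up to an error. This is how $B'/B$ enters $c$. In the variables $(\xi,y)$, with $\varrho=|(\xi,y)|$, the equation becomes
$$y\Delta Z+\nu Z_y+cZ_\xi=\nu\mathbf 1_{\{u=0\}}+\mathcal R,\qquad |\mathcal R|\lesssim\varrho^\alpha\omega(\varrho). \tag{6.2}$$
The error $\mathcal R$ also contains the terms $yu_x$, $yu_y$, $u$ and $f-f_0$. These are $O(\varrho)$, and $\varrho\lesssim\varrho^\alpha\omega(\varrho)$.

Following [1, Proposition 4.8], let
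$$\mathcal K(\xi,y)=(\xi^2+y^2)^{-\nu/2}e^{-c\arg(\xi+iy)},\qquad 0\le\arg\le\pi.$$
Direct differentiation gives $y\Delta\mathcal K+\nu\mathcal K_y-c\mathcal K_\xi=0$. For $0\le\delta<R/2$, put $\mathcal K^\delta=\mathcal K(\xi+\delta,y)$. The vector field
$$y^\nu(\mathcal K^\delta\nabla Z-Z\nabla\mathcal K^\delta)+cy^{\nu-1}\mathcal K^\delta Z\,(1,0)$$
has divergence $y^{\nu-1}\mathcal K^\delta(\nu\mathbf 1_{\{u=0\}}+\mathcal R)$.

Integrate over $\{|t|<R,\ 0<y<R\}$, with a small half-disc about the pole $(-\delta,0)$ removed. Away from the pole, the flux through $\{y=\epsilon\}$ is $O(\epsilon^\nu)$. The flux through the small semicircle tends to zero, since $Z$ is Lipschitz and $Z(-\delta,0)=0$. The remaining flux is smooth in $\delta$. Hence
$$\nu\Phi(\delta)+\iint y^{\nu-1}\mathcal K^\delta\mathcal R$$
is smooth up to $\delta=0$, where
$$\Phi(\delta)=\int_0^R\!\int_0^{h(t)}y^{\nu-1}\mathcal K(\delta-t-\varsigma y,y)\,dy\,dt.$$
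Splitting at $\varrho=2\delta$ and using Lemma 3.1(b), we get
$$\iint y^{\nu-1}|\mathcal K^\delta-\mathcal K-\delta\mathcal K_\xi|\,|\mathcal R|\lesssim\delta^{1+\alpha}\omega(\delta)+\delta^2\int_\delta^{CR}\varrho^{\alpha-2}\omega(\varrho)\,d\varrho\lesssim\delta^{1+\alpha}\omega(\delta).$$
Therefore, for some constant $V_0$,
$$V(\delta):=\frac{\Phi(\delta)-\Phi(0)}\delta=V_0+O(\delta^\alpha\omega(\delta)). \tag{6.3}$$

We now write $V$ in scale-invariant form. Put
$$G(w,\eta)=\eta^{\nu-1}\mathcal K(w-1-\varsigma\eta,\eta),\qquad F(w,\eta)=\int_0^\eta G(w,s)\,ds,$$
$$\tilde G(w,\eta)=G(w,\eta)-G(0,\eta)-w\mathbf 1_{\{w<1\}}G_w(0,\eta),$$
and define $\tilde F$ from $F$ in the same way. By homogeneity, $\Phi(\delta)=\int_0^RF(\delta/t,\eta(t))\,dt$. So
$$V(\delta)=\int_{\delta/R}^\infty\tilde F\big(w,\eta(\delta/w)\big)\frac{dw}{w^2}+\int_\delta^RF_w(0,\eta(t))\frac{dt}t. \tag{6.4}$$
Since $\mathcal K_\xi(-1,0)=\nu E$ and $|\nabla^n\mathcal K|\lesssim\varrho^{-\nu-n}$, we have
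$$F_w(0,\eta)=E\eta^\nu(1+O(\eta)),\qquad |\tilde G|+|\eta\tilde G_\eta|\lesssim\eta^{\nu-1}W_\eta(w), \tag{6.5}$$
where
$$W_\eta(w)=\begin{cases}w^2,&w<1/2,\\ (|w-1|+\eta)^{-\nu},&1/2\le w\le2,\\ 1,&w>2.\end{cases}$$

## 7. Proof of Theorem 2 for $\nu\ge1$

Put $\ell=\log(1/t)$ and $L=\log(1/\eta)$. A prime denotes $d/d\ell$ and a dot denotes $t\,d/dt$. Thus $\dot\eta=\eta L'$ and $\ddot\eta=\eta(L'^2-L'')$. By (6.1), all derivatives of $L$ of positive order are bounded.

Lemma 3.1(b) now holds for every $p\in(0,1)$, and $\eta g'/g\to1$ as $\eta\to0$. So (6.1) gives, for every $\epsilon>0$,
$$|L(\ell_1)-L(\ell_2)|\le C_\epsilon+\epsilon|\ell_1-\ell_2|. \tag{7.1}$$
In particular, every positive power of $t$ is $O(\eta^n)$ for all $n$.

### A differential equation

Differentiating (6.4) gives
$$\dot V(\delta)=\int_{\delta/R}^\infty\tilde G\big(w,\eta(\delta/w)\big)\,\dot\eta(\delta/w)\frac{dw}{w^2}-F_w(0,\eta(\delta))-\frac R\delta\tilde F\Big(\frac\delta R,\eta(R)\Big). \tag{7.2}$$
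The last term is $O(\delta)$. Differentiating again and using (6.1) and (6.5) shows that $\ddot V$ is bounded. By (6.3) and interpolation, $\dot V=O(\delta^{\alpha/2})$.

If $\nu>1$, let $0<\iota<\min\{1,\nu-1\}$. If $\nu=1$, let $\iota=0$. Define
$$I(\eta)=\int_0^\infty\tilde G(w,\eta)\,\frac{dw}{w^2}.$$

**Lemma 7.1.** Let $\mathfrak s=\eta^jL^{-i}$ with $i,j\ge0$. If $L'^2+|L''|\lesssim\mathfrak s$, then
$$I(\eta)\,L'=E\eta^{\nu-1}+O(\eta^\nu+\eta^\iota\mathfrak s).$$

*Proof.* In the integral in (7.2), replace the argument $\delta/w$ of $\eta$ and $\dot\eta$ by $\delta$. We have
$$t\partial_t\big[\tilde G(w,\eta(t))\dot\eta(t)\big]=\tilde G_\eta\dot\eta^2+\tilde G\ddot\eta.$$
By the mean value theorem, (6.5) and (7.1), the replacement error is at most
$$C\eta^\nu\mathfrak s\int_0^\infty|\log w|\,\max\{w,1/w\}^{1/2}\,W_\eta(w)\frac{dw}{w^2}\lesssim\eta^{1+\iota}\mathfrak s.$$
Here $\eta$ and $\mathfrak s$ are evaluated at $\delta$. Extending the integral to $w<\delta/R$ costs $O(\delta)$. Use (6.5) and $\dot V=O(\delta^{\alpha/2})$, and divide by $\eta$. ∎

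### The case $\nu>1$

By (6.5),
$$I(\eta)=\int_{\mathbb R}G(w,\eta)\,dw+O(\eta^\iota)=\int_{\mathbb R}\mathcal K(s,1)\,ds+O(\eta^\iota).$$
The substitution $s=\cot\vartheta$ shows that the last integral equals $EJ$.

Suppose that $L'=O(\eta^j)$, as is true for $j=0$. By interpolation, Lemma 7.1 applies with $\mathfrak s=\eta^{j(1-\epsilon)}$. It gives
$$L'=J^{-1}\eta^{\nu-1}(1+O(\eta^\iota))+O(\eta^{\iota+j(1-\epsilon)}).$$
After finitely many repetitions we reach $j=\nu-1$. One more application gives $L'=J^{-1}\eta^{\nu-1}(1+O(\eta^\iota))$ for every admissible $\iota$.

Since $\lambda=\ell+L$,
$$\frac{d\lambda}{dL}=1+\frac1{L'}=Je^{(\nu-1)L}\big(1+O(e^{-\iota L})\big),\qquad \lambda=\frac{J}{\nu-1}e^{(\nu-1)L}\big(1+O(e^{-\iota L})\big). \tag{7.3}$$

### The case $\nu=1$

Split $I(\eta)$ at $|w-1|=\sqrt\eta$. Up to $O(\sqrt\eta)$, the inner part equals
$$\int_{|s|<\eta^{-1/2}}\mathcal K(s,1)\,ds=(1+E)\big(\tfrac12L+k_c\big)+O(\sqrt\eta).$$
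In the outer part, replacing $\tilde G(w,\eta)$ by $\tilde G(w,0)$ costs $O(\sqrt\eta)$. What remains is
$$\int_0^{1-\sqrt\eta}\frac{E\,dw}{1-w}+\int_{1+\sqrt\eta}^\infty\Big(\frac1{w-1}-E\Big)\frac{dw}{w^2}=(1+E)\big(\tfrac12L-1\big)+O(\sqrt\eta).$$
Since $(1+E)/E=C_c$, the conclusion of Lemma 7.1 for $\mathfrak s=L^{-i}$ reads
$$C_c(L+k_c-1)\,L'=1+O(\mathfrak s).$$

We apply this three times, with $\epsilon>0$ arbitrarily small at each step.

1. With $\mathfrak s=1$ we get $L'=O(1/L)$. Interpolation gives $L''=O(L^{-1+\epsilon})$.
2. With $\mathfrak s=L^{-1+\epsilon}$ we get $L'-1/(C_cL)=O(L^{-2+\epsilon})$. Interpolation, applied to this difference, gives $L''=O(L^{-2+\epsilon})$.
3. With $\mathfrak s=L^{-2+\epsilon}$ we get $1/L'=C_c(L+k_c-1)+O(L^{-1+\epsilon})$.

Therefore
$$\frac{d\lambda}{dL}=C_c\Big(L+k_c-1+\frac1{C_c}\Big)+O(L^{-1+\epsilon}),\qquad \lambda=\frac{C_c}2\Big(L+k_c-1+\frac1{C_c}\Big)^2+O(L^\epsilon). \tag{7.4}$$

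### Derivatives

We have $d=\Lambda^{-1}ve^L$. Define $L_*(\lambda)$ by $d_*=\Lambda^{-1}ve^{L_*}$. By (7.3) and (7.4),
$$L-L_*=O(\mathcal E),\qquad \partial_\lambda L=(1+O(\mathcal E))\,\partial_\lambda L_* .$$
All $\lambda$-derivatives of $L$ of positive order are bounded, because $d\lambda/d\ell=1+L'\to1$. Also $\partial_\lambda L_*$ is a positive multiple of $\lambda^{-1}$ or of $\lambda^{-1/2}$, so it is $O(\mathcal E)$. Since the $\epsilon$ in $\mathcal E$ is arbitrary, interpolation applied to $\partial_\lambda(L-L_*)$ gives
$$\partial_\lambda^jL=O(\mathcal E\,\partial_\lambda L_*)\qquad(j\ge2).$$
Now
$$\Lambda v^{n-1}\partial_v^nd=\prod_{i=0}^{n-1}(1-i-\partial_\lambda)\,e^L .$$
For $n\le1$, the right side is $e^{L_*}(1+O(\mathcal E))$. For $n\ge2$, it is
$$(-1)^{n-1}(n-2)!\,e^{L_*}\,\partial_\lambda L_*\,(1+O(\mathcal E)). \tag{7.5}$$
The same formulas hold for $d_*$. This proves Theorem 2 for $\nu\ge1$. ∎

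## 8. Proof of Theorem 2 for $\nu<1$

Put $m=\eta^\nu$ on $(0,R]$, and $m=0$ on $(R,\infty)$. By (6.1), $m\asymp\omega$ on $(0,R]$. So, for $\delta\le R$,
$$m(\delta/w)\lesssim\max\{1,w^{-p}\}\,m(\delta),\qquad m(\delta)\gtrsim\delta^p. \tag{8.1}$$

*Step 1: power decay.* By (6.5) and (8.1), the first integral in (6.4) is $O(m(\delta))$, which tends to zero. By (6.3), the second integral therefore converges to $V_0$. Hence
$$\int_{\delta/R}^\infty\tilde F\big(w,\eta(\delta/w)\big)\frac{dw}{w^2}-\int_0^\delta F_w(0,\eta(t))\frac{dt}t=O(\delta^\alpha m(\delta)). \tag{8.2}$$
Let $m_1(\delta)=\int_0^\delta m\,dt/t$. Equation (8.2) gives $m_1\lesssim m=\delta m_1'$, so $m_1$ is bounded by a positive power of $\delta$. By (6.1), $m\lesssim m_1$. Thus $m$ and $\eta$ are also bounded by positive powers of $\delta$.

*Step 2: linearization.* Fix $0<\epsilon<1-\nu$. For $\frac12\le w\le2$,
$$|\mathcal K(w-1-\varsigma\eta,\eta)-\mathcal K(w-1,0)|\lesssim\eta^\epsilon|w-1|^{-\nu-\epsilon},$$
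and the right side is integrable in $w$. The corresponding error in $\eta^{1-\nu}\tilde G$ is $O(\eta w^2)$ for $w<\frac12$ and $O(\eta)$ for $w>2$. By Step 1, (8.1) and (8.2), there is $\epsilon_1\in(0,1-p)$ such that
$$\mathcal N(\delta):=\int_0^\infty\big[\mathcal K(w-1,0)-E-\nu Ew\big]\,m(\delta/w)\frac{dw}{w^2}=O(\delta^{\epsilon_1}m(\delta)) \tag{8.3}$$
as $\delta\downarrow0$. Also, $\mathcal N$ is bounded on $(0,\infty)$.

*Step 3: the exponent.* Write $\hat m(s)=\int_0^\infty m(t)t^{-s-1}dt$. By Step 1 and (8.1), its abscissa of convergence $\chi$ lies in $(0,p]$. For $0<\operatorname{Re}s<\chi$, Fubini's theorem gives $\hat{\mathcal N}=\Theta\hat m$, where
$$\Theta(s)=\int_0^\infty\big[\mathcal K(w-1,0)-E-\nu Ew\big]w^{-s-2}dw .$$
This integral converges for $0<\operatorname{Re}s<1$. Split it at $w=1$. With $\mathrm B$ the meromorphically continued beta function, the reflection formula gives
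$$\Theta(s)=\mathrm B(s+1+\nu,1-\nu)+E\,\mathrm B(-s-1,1-\nu)=\mathrm B(s+1+\nu,1-\nu)\Big(1-E\,\frac{\sin\pi(s+\nu)}{\sin\pi s}\Big).$$
The zeros in this strip solve
$$\cot\pi s=\frac{e^{\pi c}-\cos\pi\nu}{\sin\pi\nu}. \tag{8.4}$$
There is exactly one. It is real and simple, and it equals $\beta-\nu$. Since $Ee^{\pm i\pi\nu}\ne1$, Stirling's formula gives $|\Theta(s)|\asymp|s|^{\nu-1}$ for large $|\operatorname{Im}s|$.

By (8.3), $\hat{\mathcal N}$ is analytic in $0<\operatorname{Re}s<\chi+\epsilon_1$ and bounded on closed substrips. Landau's theorem [6, Chapter II, §5] says that the Laplace transform of a nonnegative function is singular at its abscissa of convergence. So $\hat m=\hat{\mathcal N}/\Theta$ is singular at $\chi$. Hence $\chi=\beta-\nu$, the singularity is a simple pole, and
$$A_1=\lim_{s\uparrow\chi}(\chi-s)\hat m(s)\in(0,\infty).$$

*Step 4: the expansion.* Let $m_2(\delta)=\int_0^\delta m_1\,dt/t$. Its transform is $\hat m(s)/s^2$, which is $O(|s|^{-1-\nu})$ for large $|\operatorname{Im}s|$. Mellin inversion and a shift of the contour give
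$$m_2(t)=A_1\chi^{-2}t^\chi+O(t^{\chi+\epsilon_1/2}).$$
By Step 1 and (6.1), $m_1\asymp m\lesssim m_2\lesssim t^\chi$. So all derivatives of $t^{-\chi}m_2$ with respect to $\log t$ are bounded near $t=0$. Since $m=(t\partial_t)^2m_2$, interpolation gives
$$(t\partial_t)^n\big(t^{-\chi}m-A_1\big)=O(t^{\epsilon_1/4})\qquad(n\ge0).$$
As $v^\nu=t^\nu m(t)$, this says that
$$\nu\log v=\log A_1+\beta\log t+O(t^{\epsilon_1/4}),$$
with the same error bound after any number of derivatives in $\log t$. Inverting this relation gives
$$(v\partial_v)^n\big(v^{-\nu/\beta}d-A\big)=O(v^{\epsilon_0}),\qquad A=\Lambda^{-1}A_1^{-1/\beta},\quad \epsilon_0=\frac{\nu\epsilon_1}{4\beta}.$$
Since $0<\nu/\beta<1$, no derivative of $v^{\nu/\beta}$ vanishes. Theorem 2 follows. ∎

## 9. Proof of Corollary 3

(1) Differentiate $b=Be^{-d}$. The products of two or more derivatives of $d$ are $O(d^2v^{-n})$, which is $o(|d_*^{(n)}|)$. For small $v$, the sign of $d_*^{(n)}$ is $(-1)^{n-1}$. For $\nu\ge1$ this follows from (7.5).

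(2) We have $\gamma(\delta)=h(\Lambda\delta)\asymp\delta^{\beta/\nu}$. By (6.1), $|\gamma^{(n)}(\delta)|\lesssim\delta^{\beta/\nu-n}$. So the derivatives of order at most $j$ vanish at zero, and integrating the bound for $n=j+1$ gives $\gamma\in C^{j,\alpha_*}$. Since $\gamma$ vanishes on the left, any higher Hölder regularity would force $\gamma(\delta)=o(\delta^{\beta/\nu})$.

(3) We have $h'(t)=\eta(1+L')\sim\eta(t)$, so the modulus at scale $s$ is at least $\eta(s)/C$. By (6.1), $|h'(t)|\lesssim\eta(s)$ for $t\le2s$. By (6.1) and (7.1), $|h''(t)|\lesssim\eta(t)/t\lesssim\eta(s)/s$ for $t\ge s$. So the modulus is comparable to $\eta(s)$. Its size follows from (7.3), (7.4) and $\ell=\lambda-L$.

(4) By Theorem 1, $c(\tau)<c(\infty)$. The constants $J$ and $C_c$ increase strictly with $c$, and by (8.4), $\beta$ decreases strictly with $c$. Now apply Theorem 2. ∎

## References

[1] T. Kim, J. Jeon and J. Oh, *Sharp asymptotics for a free boundary touching a degenerate boundary: the perpetual Heston put*, arXiv:2610.29253 (2026).

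[2] J. Jeon, T. Kim and J. Oh, *Interior smoothness and zero-variance geometry for finite-maturity Heston American puts*, arXiv:2610.20000 (2026).

[3] L. A. Caffarelli, *The obstacle problem revisited*, J. Fourier Anal. Appl. 4 (1998), 383–402.

[4] A. Figalli, X. Ros-Oton and J. Serra, *Regularity theory for nonlocal obstacle problems with critical and subcritical scaling*, arXiv:2306.16008 (2023).

[5] G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.

[6] D. V. Widder, *The Laplace Transform*, Princeton University Press, 1941.
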